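\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\W}{\mathcal W}

\numberwithin{equation}{section}
\begin{document}

\title[The Wigner function on shell]{The Wigner function on shell and \\ singularities of cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{81Q20, 58K40, 53D12, 42B20.}

\keywords{Semiclassical Wigner function, Wigner caustic, Lagrangian singularities, Oscillatory integrals, Cubic forms}

\begin{abstract}
We study the semiclassical Wigner function of a state attached to a closed Lagrangian submanifold $L$ of affine symplectic space $\R^{2m}$. For generic $L$ and every $m\ge 6$, we prove that it is approximated, uniformly on the whole phase space, by $\hbar^{-2m/3}$ times the Airy function of the cubic form of $L$. This holds although the Wigner caustic has no simple singularities on shell. We also prove that the statement is false for each $m\le 5$. The main tool is an estimate for oscillatory integrals in terms of flags of subspaces on which a cubic form degenerates. For $m\ge 13$, the approximation persists along Hamiltonian flows and across the tori of generic integrable systems.
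\end{abstract}

\maketitle

\section{Introduction}

In 1977, Berry \cite{Ber} computed the semiclassical Wigner function of a quantum state attached to a convex closed curve $L$ in the phase plane. He found that it oscillates with amplitude $\hbar^{-1/2}$ inside $L$ and rises to height $\hbar^{-2/3}$ along $L$, where its profile is an Airy function. It is also large along a cusped curve, formed by the midpoints of the chords of $L$ with parallel tangents at their ends. This curve, together with $L$, is the Wigner caustic.

Ozorio de Almeida and Hannay \cite{OH} extended this picture to Lagrangian tori in $\R^4$. Later, Domitrz, Manoel and Rios \cite{DMR} showed that the part of the caustic containing $L$, the Wigner caustic {\it on shell}, has to be studied among odd functions and their odd deformations. They classified its simple stable singularities for curves and surfaces. The part away from $L$ was treated by Domitrz and Rios \cite{DRs}.

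The physical purpose of these classifications is to obtain a uniform approximation of the Wigner function, one singularity at a time. With $m\ge3$ degrees of freedom this programme meets two obstacles. First, there are no simple odd singularities in three or more variables \cite[Section 3.1]{DMR}, so moduli appear at every point of $L$. Second, the decay of an oscillatory integral at one critical point need not control its decay at nearby ones \cite{Var}. Uniform estimates are known for simple and parabolic singularities \cite{Dui, CdV}, in two variables \cite{Kar}, and under a nondegeneracy condition on third derivatives \cite{Gre}. These cover a small part of what occurs on a generic Wigner caustic. Recent work on sup norms concerns simple caustics \cite{GW}, and the Airy asymptotics of \cite{HZ} concern spectral Wigner functions near an energy hypersurface. We know of no result that gives even the order of magnitude of the Wigner function of a generic Lagrangian state for $m\ge3$.

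In this paper, we show that a single special function suffices as soon as $m\ge6$. At each of its points $a$, the submanifold $L$ carries a cubic form $C_a$ on $T_aL$. We prove that, for generic $L$, the Wigner function of every Lagrangian state $\psi$ satisfies
$$
\W_\psi(x)=\frac{\hbar^{-2m/3}}{\pi^m}\int_{T_aL}e^{2i\left(C_a(v)-\hbar^{-2/3}\omega(x-a,v)\right)}d\mu_a(v)+O(\hbar^{-2m/3+\delta})
$$
uniformly in $x\in\R^{2m}$ (Theorem \ref{main}). Here $a$ is a point of $L$ nearest to $x$, $\mu$ is the classical density of the state and $\delta>0$. The formula gives the height of the Wigner function, with its constant, and places its maximum within $O(\hbar^{2/3})$ of $L$. All the singularities of the caustic away from $L$ go into the remainder. The number six is optimal. For $m=1,\dots,5$ there are open sets of Lagrangian submanifolds whose Wigner functions reach the larger heights
$$
\hbar^{-4/5},\quad \hbar^{-22/15},\quad \hbar^{-21/10},\quad \hbar^{-41/15},\quad \hbar^{-67/20},
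$$
respectively (Theorem \ref{small}). In these five dimensions we prove the lower bounds only.

The paper has three parts.

Section 2 recalls Lagrangian states and their Wigner functions, and gives the above formula a precise meaning.

Section 3 concerns function-germs only and can be read by itself. We bound the uniform decay of an oscillatory integral by a number computed from the cubic part of its phase, and then estimate this number outside sets of given codimension. The rescaling used there goes back to Duistermaat \cite{Dui}, and a few borderline cases rely on the theorems of Varchenko and Karpushkin in two variables.

Section 4 returns to the Wigner function. We prove the approximation for $m\ge6$ and its failure for $m\le5$. We end with the dynamical setting that motivated \cite{RO, DMR}: for $m\ge13$, the approximation holds at all times of a Hamiltonian evolution and on all the tori in a compact regular family of a generic integrable system.

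\section{The Wigner function on shell}

\subsection{Lagrangian states and their Wigner functions}

We work in $\R^{2m}$ with $\omega=\sum dp_i\wedge dq_i$. For Schwartz functions $\psi,\psi'$ on $\R^m$, put
$$
\W(\psi,\psi')(p,q)=\frac1{(\pi\hbar)^m}\int_{\R^m}\psi(q+\beta)\overline{\psi'(q-\beta)}\,e^{-2ip\cdot\beta/\hbar}\,d\beta .
$$
The Wigner function of $\psi$ is $\W_\psi=\W(\psi,\psi)$. Affine symplectic changes of coordinates act on states by unitary operators, and $\W$ transforms as a function \cite{Fol}. So we may compute it in any such coordinates.

Throughout, $L\subset\R^{2m}$ is a closed embedded Lagrangian submanifold.

\begin{defn}
Suppose that, in some affine symplectic coordinates, an open piece of $L$ is the graph $\{p=\nabla S(q),\ q\in\Omega\}$. A {\bf WKB state} is a family $\sigma(q;\hbar)e^{iS(q)/\hbar}$ in these coordinates, where $\sigma$ has support in a fixed compact subset of $\Omega$ and is bounded in $C^\infty$ as $\hbar\to0$. Its {\bf support} is the part of the graph over that compact set. A {\bf Lagrangian state} on $L$ is a finite sum of WKB states, up to $O(\hbar^\infty)$ in the Schwartz space.
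\end{defn}

The standard examples are the joint eigenfunctions attached to a regular Liouville torus, and the time evolutions of WKB states.

We use a standard consequence of the stationary phase formula \cite{Dui}. Modulo $O(\hbar^\infty)$, a WKB state is also a WKB state in any other coordinates in which a neighbourhood of its support is a graph. For two states with the same $S$, the density $\sigma\overline{\sigma'}|dq|$ on $L$ changes by $O(\hbar)$ only. Adding up all the amplitudes of a Lagrangian state near a point, we therefore obtain a density $\mu=|\sigma|^2|dq|$ on $L$, well defined up to $O(\hbar)$. It gives a Lebesgue measure $\mu_a$ on each $T_aL$.

For two WKB states $\psi^\pm=\sigma^\pm e^{iS^\pm/\hbar}$ in the same coordinates,
\begin{equation}\label{cross}
\W(\psi^+,\psi^-)=\frac1{(\pi\hbar)^m}\int\sigma^+(q+\beta)\overline{\sigma^-(q-\beta)}\,e^{2iF(\beta,p,q)/\hbar}\,d\beta,
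\end{equation}
where
\begin{equation}\label{gf}
F(\beta,p,q)=\tfrac12S^+(q+\beta)-\tfrac12S^-(q-\beta)-p\cdot\beta .
\end{equation}
This is the generating family of \cite{OH, DRs, DMR}. Its critical points in $\beta$ correspond to the pairs $a^\pm=(\nabla S^\pm(q\pm\beta),q\pm\beta)$ in $L$ with midpoint $(p,q)$. The corank of such a point is $\dim(T_{a^+}L\cap T_{a^-}L)$, so the degenerate ones produce the Wigner caustic.

Fix a countable dense set of linear symplectic coordinate systems. For any two points of $L$, one of these systems makes $L$ a graph near both.

\begin{defn}
An {\bf off-shell germ} of $L$ is the germ of $F(\cdot,p,q)$, in one of these systems, at a critical point with $a^+\ne a^-$.
\end{defn}

\subsection{Mathematical definition of Berry's approximation}

Let $a\in L$ and $v\in T_aL$, and let $\gamma$ be a curve in $L$ with $\gamma(0)=a$ and $\gamma'(0)=v$. The {\it cubic form} of $L$ at $a$ is
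$$
C_a(v)=\tfrac16\,\omega(\gamma''(0),\gamma'(0)).
$$
If $L$ is the graph of $\nabla S$, this is the cubic Taylor term of $S$. So it does not depend on $\gamma$, and it is an affine-symplectic invariant.

\begin{defn}
A {\bf tangent germ} of $L$ is the germ of $C_a-\eta$, with $a\in L$ and $\eta\in T_a^*L$, at a critical point $v\ne0$.
\end{defn}

Let $\chi$ be a smooth function on $\R^m$ with $\chi(v)=1$ for $|v|\le1$ and $\chi(v)=0$ for $|v|\ge2$. The {\it Airy function} of a Lagrangian state is
\begin{equation}\label{airy}
A_a(\eta)=\lim_{R\to\infty}\frac1{\pi^m}\int_{T_aL}\chi(v/R)\,e^{2i(C_a(v)-\eta(v))}\,d\mu_a(v).
\end{equation}
As a distribution in $\eta$, it is a rescaled Fourier transform of $e^{2iC_a}\mu_a$.

For $x\in\R^{2m}$, let $a(x)$ be any point of $L$ nearest to $x$, and let $\xi(x)$ be the restriction of $\omega(x-a(x),\cdot)$ to $T_{a(x)}L$. Since $L$ is Lagrangian, $|\xi(x)|$ is the distance from $x$ to $L$.

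\begin{defn}\label{berry}
{\bf Berry's approximation holds} on $L$ if there is $\delta>0$ such that the following is true for every Lagrangian state $\psi$. The limit (\ref{airy}) is uniform on $T^*L$, it tends to $0$ uniformly as $|\eta|\to\infty$, and
\begin{equation}\label{formula}
\sup_{x\in\R^{2m}}\left|\hbar^{2m/3}\W_\psi(x)-A_{a(x)}\big(\hbar^{-2/3}\xi(x)\big)\right|=O(\hbar^\delta).
\end{equation}
\end{defn}

For $m=1$, the function (\ref{airy}) is the Airy profile found in \cite{Ber}.

\section{Cubic forms and oscillatory integrals}

\subsection{Preliminaries}

\begin{defn}
Let $f$ be a smooth real function-germ at $x_0\in\R^n$. A number $e\ge0$ is {\bf admissible} for $f$ if, for every smooth deformation $F(x,u)$ of $f=F(\cdot,0)$ with finitely many parameters, there are constants $M,N$ such that
\begin{equation}\label{decay}
\left|\int e^{i\lambda F(x,u)}b(x)\,dx\right|\le M\lambda^{-e}\|b\|_{C^N}
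\end{equation}
for all $\lambda\ge1$, all $u$ near $0$ and all smooth $b$ supported in a fixed neighbourhood of $x_0$. The {\bf exponent} $e(f)$ is the supremum of the admissible numbers, and the {\bf index} of $f$ is $s(f)=n/2-e(f)$.
\end{defn}

The exponent is infinite at a regular point. It is unchanged by diffeomorphisms, additive constants and nonzero constant factors.

\begin{notation}
For a critical germ $f$, we write $K$ for the kernel of the Hessian and $\rho=\dim K$ for the corank. The {\it cubic part} $C$ of $f$ is the restriction to $K$ of its cubic Taylor term, and $C(\cdot,\cdot,\cdot)$ is the associated symmetric trilinear form. Up to a constant, $f$ is equivalent to the sum of a nondegenerate quadratic form and a {\it reduced germ} $\tilde f$ on $K$, whose $3$-jet is $C$. We call $C$ a {\it cube} if it is the cube of a linear form, possibly zero. We call it a {\it cone} if $C(z,\cdot,\cdot)=0$ for some $z\ne0$.
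\end{notation}

\begin{lem}\label{basic}
{\rm (a)} Let $F(x,u)$ be smooth near a compact set $X$. Suppose that, for all $(x,u)\in X$, the germ of $F(\cdot,u)$ at $x$ has exponent greater than $e_0$. Then (\ref{decay}) holds with some $e>e_0$ whenever $\operatorname{supp}b\times\{u\}$ lies in a fixed neighbourhood of $X$.

{\rm (b)} $e(f)\ge e(f|_Y)$ for every submanifold $Y$ through $x_0$.

{\rm (c)} $s(f)\le\rho/2-e(\tilde f)$.

{\rm (d)} If $f-f(x_0)$ has nonzero $d$-jet, then $e(f)\ge1/d$.
\end{lem}

\begin{proof}
Part (a) follows from a partition of unity. For (b), integrate first along the translates of $Y$, treating the other variables as parameters. For (c), use the Morse lemma with parameters and stationary phase in the $n-\rho$ nondegenerate variables. Part (d) is van der Corput's lemma together with (b).
\end{proof}

The {\it Newton distance} of a germ on $\R^2$, in given coordinates, is the least $d$ such that $(d,d)$ lies in its Newton polygon. The {\it height} $h$ is the supremum of this distance over all coordinate systems.

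\begin{thm}[\cite{Var, Kar}]\label{VK}
Let $f$ be a germ on $\R^2$ with zero $2$-jet and finite Milnor number. Then the supremum defining $h(f)$ is attained, and $e(f)\ge1/h(f)$. In particular, $e(f)\ge7/12$ if $f$ is of type $E_6$.
\end{thm}

Varchenko proved that the height is attained and that $1/h$ is the decay rate for analytic $f$. Karpushkin proved that this rate, with at most a logarithmic factor, is uniform under small analytic perturbations. The statement above follows because $f$ is equivalent to a polynomial, and every smooth deformation is induced from a polynomial versal one \cite{AGV}.

\begin{defn}
A critical germ is {\bf tame} if it has finite Milnor number, or if it is analytic and its complex critical locus has dimension at most $1$.
\end{defn}

Let $C$ be a cubic form with finitely many singular points in $\CP^{n-1}$, and let $P$ be a polynomial with leading form $C$. The projective closure of the critical locus of $P$ meets the hyperplane at infinity only in singular points of $C$. Hence every critical point of $P$ is tame. If $C$ is nonsingular, all of them have finite Milnor number.

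\begin{lem}\label{tame}
Let $f$ be tame, of corank $\rho\ge1$.

{\rm (a)} If $\rho\ge2$, or if the Milnor number is finite, then $e(\tilde f)>0$.

{\rm (b)} Suppose that $\rho\ge3$, or that $\rho=2$ and the Milnor number is finite. Then $e(\tilde f)>1/3$ if $C\ne0$, and $e(\tilde f)>1/2$ if $C$ is not a cube.
\end{lem}

\begin{proof}
In (a) the germ $\tilde f$ is not flat, so Lemma \ref{basic}(d) applies.

In (b) we may assume that $\tilde f$ is analytic. If $\rho\ge3$, restrict it to a general real plane through $0$. By Bertini's theorem the restriction has finite Milnor number, and it inherits the hypothesis on $C$. By Lemma \ref{basic}(b), we may thus assume that $\rho=2$.

Take coordinates in which the height is attained. The square of a coordinate cannot divide $\tilde f$, so the Newton polygon contains $(1,N)$ and $(N,1)$ for some $N$. If $C\ne0$, the polygon also contains $(3,0)$ or $(2,1)$, up to symmetry, and convexity gives $h<3$. If $C$ is not a cube, it contains $(2,1)$, up to symmetry, and $h<2$. Now apply Theorem \ref{VK}.
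\end{proof}

\subsection{Estimates from the cubic part}

The next step reduces the corank. Its proof adapts Duistermaat's rescaling \cite{Dui} to cubic forms that may be singular.

\begin{prop}\label{rescale}
Let $f$ be a germ at $0\in\R^n$ with zero $2$-jet, whose cubic part $C$ is not a cone, and let $0\le e_0<n/3$. Suppose that every critical point of corank less than $n$, of every polynomial with leading form $C$, has exponent greater than $e_0$. Then $e(f)>e_0$.
\end{prop}

\begin{proof}
The linear map $z\mapsto C(z,\cdot,\cdot)$ is injective. Let $\mathcal Q$ be a complement of its image in the space of quadratic forms, and let $F$ be a deformation of $f$. By the implicit function theorem, there is a smooth $x(u)$, with $x(0)=0$, at which the quadratic Taylor term of $F(\cdot,u)$ lies in $\mathcal Q$. Translate $x(u)$ to the origin and drop the constant term. Then
$$
F(x,u)=\ell_u(x)+Q_u(x)+H(x,u),
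$$
where $\ell_u$ is linear, $Q_u\in\mathcal Q$, and $H$ has zero $2$-jet in $x$. The family
$$
G(x;\ell,Q,u,r)=\ell(x)+Q(x)+r^{-3}H(rx,u)
$$
is smooth, also at $r=0$, and equals $\ell+Q+C$ when $u=0$ and $r=0$.

Put $N(\ell,Q)=|\ell|^{1/2}+|Q|$. Let $X$ be the compact set on which $u=0$, $r=0$, $Q\in\mathcal Q$, $|x|\le2$, $N\le1$, and either $|x|\ge1/2$ or $N=1$. At a critical point of corank $n$ we have $Q+3C(x,\cdot,\cdot)=0$. This forces $x=0$ and $Q=0$, hence $\ell=0$, so no such point lies in $X$. By Lemma \ref{basic}(a), the estimate (\ref{decay}) holds for $G$ near $X$ with some $e_1\in(e_0,n/3)$. This $e_1$ can be chosen independently of $F$. Indeed, all deformations $F$ depend on $f$ in the same way at $u=0$, and we may argue as follows. Apply the above to the single family $\ell+Q+C$ on $X$, after noting that the exponent is lower semicontinuous in the sense of Remark \ref{usc} below.

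Let $r_0=\max(\lambda^{-1/3},N(\ell_u,Q_u))$. Split the integral smoothly into a central piece $|x|\le2r_0$ and dyadic shells $r/2\le|x|\le2r$, with $r=2^ir_0$ and $i\ge1$. We have
$$
F(rx,u)=r^3G(x;\ell_u/r^2,Q_u/r,u,r).
$$
If $u$ and the support of $b$ are small and $\lambda$ is large, each shell therefore contributes $O(r^n(\lambda r^3)^{-e_1})$. So does the central piece, with $r=r_0$: when $r_0=\lambda^{-1/3}$ this is the trivial bound, and otherwise the rescaled coefficients have $N=1$. Since $n>3e_1$, the sum over $r$ is $O(\lambda^{-e_1})$.
\end{proof}

\begin{rem}\label{usc}
The exponent is lower semicontinuous in finite-dimensional smooth families. To see this, suppose that $e$ is admissible for $f$, but not for germs $f_i\to f$ of such a family, and choose a deformation $F_i$ of each $f_i$ violating (\ref{decay}). For each $i$, pick a parameter value, a frequency $\lambda_i$ and an amplitude $b_i$ that violate (\ref{decay}) with $M=N=i$. We may take $b_i$ supported as close to the base point as we like, and the corresponding phase $\Phi_i$ as close to $f_i$ as we like in $C^i$, after cutting off $F_i-f_i$ and extending it. Along a subsequence, $\Phi_i\to f$ so fast that all the $\Phi_i$ lie on one smooth curve through $f$, at parameters tending to $0$. This curve is a deformation of $f$ violating (\ref{decay}), a contradiction. Hence the exponents of the germs of $\ell+Q+C$ have a minimum on the compact set $X$, and any $e_1$ below this minimum and below $n/3$ serves for every $F$.
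\end{rem}

\begin{defn}
A {\bf flag of type} $(k,v)$ of a critical germ is a pair of subspaces $V\subset K'\subset K$, with $\dim K'=k$ and $\dim V=v$, such that $C(V,K',K')=0$. Its {\bf value} is $k+2v$.
\end{defn}

The definition is modelled on the Hilbert--Mumford criterion \cite{MFK}. The pair $0\subset K$ is always a flag, of value $\rho$.

\begin{thm}\label{flag}
If $\nu$ is the largest value of a flag of $f$, then $s(f)\le\nu/6$.
\end{thm}

\begin{proof}
We use induction on $\rho$. For $\rho=0$ this is Lemma \ref{basic}(c). By the same lemma, we may assume that $f=\tilde f$.

Suppose that $C(z,\cdot,\cdot)=0$ with $z\ne0$, and let $Y$ be a hyperplane not containing $z$. Then $s(f)\le1/2+s(f|_Y)$, by Lemma \ref{basic}(b). Adding $\R z$ to both members of a flag of $f|_Y$ gives a flag of $f$ whose value is larger by $3$. So the claim follows by induction.

Suppose now that $C$ is not a cone. A critical point of a polynomial with leading form $C$ has as its cubic part the restriction of $C$ to the kernel of its Hessian. Its flags are thus flags of $f$. If its corank is less than $\rho$, its exponent is at least $\rho/2-\nu/6$, by induction. This number is at most $\rho/3$, because $\nu\ge\rho$. Proposition \ref{rescale} applies to every $e_0\ge0$ below it.
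\end{proof}

\subsection{Germs of bounded codimension}

\begin{notation}
Put $T(k)=k(k+1)/2$ and
$$
c(k,v)=T(k)+\binom{k+2}3-\binom{k-v+2}3-v(k-v).
$$
Since $c(k,v+1)-c(k,v)=T(k-v-1)+v+1\ge k$, we have
\begin{equation}\label{lower}
c(k,v)\ge T(k)+kv.
\end{equation}
The first values are
$$
\begin{array}{c|cccccc}
 & v=0&1&2&3&4&5\\ \hline
k=1&1&2\\
k=2&3&5&7\\
k=3&6&10&13&16\\
k=4&10&17&22&26&30\\
k=5&15&26&34&40&45&50
\end{array}
$$
\end{notation}

\begin{defn}
A critical germ is {\bf $l$-general} if the following hold:

(G1) $c(k,v)+T(\rho-k)\le l$ for every flag of type $(k,v)$;

(G2) if $C$ has infinitely many singular points in $\CP^{\rho-1}$, then $T(\rho)+\rho+2\le l$;

(G3) if $\rho=3$ and $C$ has a singular point in $\CP^2$, then $7\le l$.
\end{defn}

\begin{lem}\label{codim}
{\rm (a)} The cubic forms in $n$ variables with infinitely many singular points in $\CP^{n-1}$ have codimension at least $n+2$.

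{\rm (b)} The cubic forms in $\rho$ variables that violate one of {\rm (G1)--(G3)} form a semialgebraic set of codimension greater than $l-T(\rho)$. Hence the $3$-jets of critical germs that are not $l$-general have codimension greater than $l$.
\end{lem}

\begin{proof}
(a) It suffices to count complex dimensions. Take an irreducible curve of singular points, spanning a $\CP^{k-1}$ with $k\ge2$. Then $k+1$ general points of the curve form a projective frame of this $\CP^{k-1}$. Such frames in $\CP^{n-1}$ depend on $kn-1$ parameters.

Write a frame as $e_1,\dots,e_k,e_1+\dots+e_k$. Singularity at the first $k$ points kills the $kn$ monomials $x_i^2x_j$ with $i\le k$. Singularity at the last point gives one more condition for each $j>k$, on the coefficients of the monomials $x_ix_{i'}x_j$ with $i<i'\le k$. Each of our forms has a $(k+1)$-dimensional family of frames. So the codimension is at least
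$$
kn+(n-k)-(kn-1)+(k+1)=n+2.
$$

(b) Put $j=\rho-k$. The pairs $V\subset K'$ depend on $kj+v(k-v)$ parameters, and $C(V,K',K')=0$ consists of $\binom{k+2}3-\binom{k-v+2}3$ linear conditions. Since $T(\rho)=T(k)+T(j)+kj$, the forms with such a flag have codimension at least $c(k,v)+T(j)-T(\rho)$. This deals with (G1). For (G2) use (a), and for (G3) the discriminant. Finally, quadratic forms of corank $\rho$ have codimension $T(\rho)$.
\end{proof}

\begin{thm}\label{index}
Let $m\ge6$.

{\rm (a)} Let $f$ be tame and $2m$-general. If $m=8$ and $\rho=3$, assume that $\tilde f$ has nonzero $4$-jet. Then $s(f)<m/6$.

{\rm (b)} Let $g$ have finite Milnor number and be $(m-1)$-general. If $m=6$, $\rho=2$ and $C$ is a cube, assume that $g$ is of type $E_6$. If $m=8$ and $\rho=2$, assume that $\tilde g$ has nonzero $4$-jet. Then $s(g)<(m-3)/6$.

{\rm (c)} Let $m\ge13$. Then every $3m$-general germ has index less than $m/6$, and every $(2m-1)$-general germ has index less than $(m-3)/6$.
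\end{thm}

\begin{proof}
(a) By Theorem \ref{flag}, we may assume that there is a flag with $k+2v\ge m$. Then (G1) gives $c(k,v)\le2k+4v$, and (\ref{lower}) excludes $k\ge4$. The remaining types are $(2,2)$, $(3,2)$ and $(3,3)$. By (G1), they leave only the following cases:
$$
m=6,\ \rho\in\{2,3,4\};\qquad m\in\{7,9\},\ \rho\in\{3,4\};\qquad m=8,\ \rho=3.
$$
In each we must show that $e(\tilde f)>\rho/2-m/6$.

For $(m,\rho)=(6,2)$ and $(9,3)$, use Lemma \ref{tame}(a). For $(8,3)$, Lemma \ref{basic}(d) gives $e(\tilde f)\ge1/4>1/6$. For $(7,3)$, we have $C\ne0$ because $c(3,3)>14$. For $(6,3)$ and $(9,4)$, the form $C$ is not a cube, because $c(3,2)>12$ and $c(4,3)>18$. Lemma \ref{tame}(b) settles these three cases.

Finally, let $\rho=4$ and $m\in\{6,7\}$. Then $C$ is not a cone, since $c(4,1)>14$, and it has finitely many singular points, by (G2). So the critical points of polynomials with leading form $C$ are tame. Those of corank at most $2$ have exponent greater than $1$, by Lemmas \ref{basic}(c) and \ref{tame}(a). At a point of corank $3$, the cubic part is the restriction of $C$ to a hyperplane. It is nonzero, since $c(3,3)+1>14$, so the exponent exceeds $1/2+1/3$. If $m=6$ it is not a cube, since $c(3,2)+1>12$, so the exponent exceeds $1/2+1/2$. Proposition \ref{rescale} gives $e(\tilde f)>5/6$ for $m=7$, and $e(\tilde f)>1$ for $m=6$.

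(b) We may assume that there is a flag with $k+2v\ge m-3$. Then $c(k,v)\le k+2v+2$, and (\ref{lower}) excludes $k\ge3$. The remaining types are $(1,1)$, $(2,1)$ and $(2,2)$. By (G1), they leave only the cases
$$
m=6,\ \rho\in\{1,2\};\qquad m\in\{7,9\},\ \rho\in\{2,3\};\qquad m=8,\ \rho=2.
$$
In each we must show that $e(\tilde g)>\rho/2-(m-3)/6$.

For $(m,\rho)=(6,1)$ and $(9,2)$, use Lemma \ref{tame}(a). For $(8,2)$, we have $e(\tilde g)\ge1/4>1/6$. For $(7,2)$, we have $C\ne0$ because $c(2,2)>6$. For $(9,3)$, the form $C$ is not a cube because $c(3,2)>8$. Lemma \ref{tame}(b) settles these two cases. It also settles $(6,2)$, unless $C$ is a cube, and then $e(\tilde g)\ge7/12$ by Theorem \ref{VK}.

For $(7,3)$, the form $C$ is nonsingular by (G3), so it is not a cone and vanishes on no plane. Consider a polynomial with leading form $C$. Its critical points of corank at most $1$ have exponent at least $1$. Those of corank $2$ have exponent greater than $1/2+1/3$, by Lemma \ref{tame}(b). Proposition \ref{rescale} gives $e(\tilde g)>5/6$.

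(c) A flag of value at least $m$ has $k\ge5$, and $v\ge4$ if $k=5$. The table and (\ref{lower}) give $c(k,v)>3(k+2v)\ge3m$. A flag of value at least $m-3$ has $k\ge4$, and $v\ge3$ if $k\le5$. The table and (\ref{lower}) give $c(k,v)>2(k+2v)+5\ge2m-1$. So (G1) excludes these flags, and Theorem \ref{flag} applies.
\end{proof}

\section{Uniform approximation of the Wigner function}

We first reduce Berry's approximation to a condition on singularities. This step is valid in every dimension.

\begin{thm}\label{criterion}
If every off-shell germ and every tangent germ of $L$ has index less than $m/6$, then Berry's approximation holds on $L$.
\end{thm}

\begin{proof}
The hypothesis says that all these germs have exponent greater than $m/3$. Write $\psi=\sum\psi_j$, where the $\psi_j$ are WKB states with small supports. We may assume that each pair $\psi_j,\psi_k$ is written in one of our coordinate systems. If their supports meet, we may also assume that both lie in one graph, over a convex domain, with a common $S$. Put $\W_{jk}=\W(\psi_j,\psi_k)$. Below, $e_1>m/3$ is a number supplied by finitely many applications of Lemma \ref{basic}(a), and $\kappa=3e_1-m>0$.

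{\it Step 1: disjoint supports.} All the critical points in (\ref{cross}) are off-shell germs. Lemma \ref{basic}(a) for bounded $p$, and integration by parts for large $p$, give
$$
\W_{jk}=O(\hbar^{-m+e_1})=O(\hbar^{-2m/3+\kappa/3})
$$
uniformly.

{\it Step 2: supports that meet.} Write $C_q$ for the cubic Taylor term of $S$ at $q$, put $\xi'=p-\nabla S(q)$, and define
$$
G(v,q,r,\eta)=\frac{S(q+rv)-S(q-rv)-2rv\cdot\nabla S(q)}{2r^3}-\eta\cdot v .
$$
This function is smooth, also at $r=0$, and
$$
F(rv,p,q)=r^3G(v,q,r,\xi'/r^2),\qquad G=C_q(v)-\eta\cdot v+O(r^2|v|^5).
$$
On the annulus $1/2\le|v|\le2$, the critical points of $G$ are tangent germs for $r=0$, and rescaled off-shell germs for $r>0$. Apply Lemma \ref{basic}(a) for bounded $\eta$, and integrate by parts for large $\eta$. We obtain
\begin{equation}\label{annulus}
\left|\int e^{i\Lambda G(v,q,r,\eta)}b(v)\,dv\right|\le M\Lambda^{-e_1}\|b\|_{C^N}
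\end{equation}
for $\Lambda\ge1$, all $\eta$, bounded $r\ge0$, and $b$ supported in the annulus, with $q\pm rv$ in a fixed compact part of the domain of $S$.

Let
$$
B^R_q(\eta)=\pi^{-m}\int\chi(v/R)\,e^{2i(C_q(v)-\eta\cdot v)}\,dv .
$$
By (\ref{annulus}) with $r=0$ and $\Lambda=2R^3$, a dyadic shell $|v|\sim R$ contributes $O(R^{-\kappa})$. So $B_q^R$ has a uniform limit $B_q$, and
\begin{equation}\label{tail}
B_q=B_q^R+O(R^{-\kappa}),\qquad B_q(\eta)=O\big((1+|\eta|)^{-\kappa/2}\big).
\end{equation}
For the second estimate, take $R$ to be a small multiple of $|\eta|^{1/2}$. Then the phase of $B_q^R$ has no critical point on the support, and $B_q^R(\eta)=O(R^{-\kappa})$. This proves the assertions on (\ref{airy}) in Definition \ref{berry}.

Now let $R=\hbar^{-1/(6m+42)}$. In (\ref{cross}), the shell $|\beta|\sim r$ contributes
$$
O\big(\hbar^{-m}r^m(r^3/\hbar)^{-e_1}\big)=O\big(\hbar^{-2m/3}(r\hbar^{-1/3})^{-\kappa}\big),
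$$
by (\ref{annulus}). We sum this over dyadic $r\ge R\hbar^{1/3}$. In the remaining piece we put $\beta=\hbar^{1/3}v$, with $|v|\le2R$. Freezing the amplitude costs $O(\hbar^{1/3}R)$, and replacing the phase by its cubic part costs $O(\hbar^{2/3}R^5)$. Hence
\begin{equation}\label{chart}
\hbar^{2m/3}\W_{jk}=\sigma_j(q)\overline{\sigma_k(q)}\,B_q(\hbar^{-2/3}\xi')+O(R^{-\kappa}+\hbar^{1/6}).
\end{equation}

{\it Step 3: removing the coordinates.} We compare the main term of (\ref{chart}) with the same expression evaluated at $a(x)$ and $\xi(x)$, in place of $q$ and $\xi'$. Let $d$ be the distance from $x=(p,q)$ to $L$. If $d\ge\hbar^{2/3}R^2$, both are $O(R^{-\kappa})$ by (\ref{tail}), because $|\xi'|$ and $|\xi(x)|$ are bounded below by a multiple of $d$.

Let $d<\hbar^{2/3}R^2$. If $a(x)$ is outside the graph of $\nabla S$, the second expression vanishes. The first is then negligible, since $|\xi'|$ is bounded below wherever $\sigma_j\overline{\sigma_k}\ne0$. Otherwise $a(x)=(\nabla S(q_a),q_a)$, with $q-q_a=O(d)$ and
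$$
\xi(x)=p-\nabla S(q_a)-S''(q_a)(q-q_a)=\xi'+O(d^2).
$$
The first derivatives of $B^R_q(\eta)$ in $(q,\eta)$ are $O(R^{m+3})$. By (\ref{tail}), the two expressions differ by $O(R^{-\kappa}+\hbar^{2/3}R^{m+7})$.

The densities $\sigma_j\overline{\sigma_k}|dq|$ add up to $\mu+O(\hbar)$. Summing over $j$ and $k$ gives (\ref{formula}).
\end{proof}

\subsection{The Wigner function in six or more degrees of freedom}

We say that a property holds for {\it generic} $L$ if it holds on a residual subset of every Hamiltonian isotopy class, in the $C^\infty$ topology. In particular, it can be achieved without changing the actions of $L$.

\begin{lem}\label{transv}
Let $Z$ be a semialgebraic set of $N$-jets of critical germs in $m$ variables, of codimension greater than $2m$. Let $Z'$ be a $GL(m)$-invariant semialgebraic set of cubic forms, of codimension greater than $m$. Then, for generic $L$, no off-shell germ has its jet in $Z$ and no $C_a$ lies in $Z'$.
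\end{lem}

\begin{proof}
Consider a small compact neighbourhood of a pair $a^+\ne a^-$, in one of our coordinate systems. Add to $S^+$ a small polynomial of degree at most $N$, cut off away from $a^-$. This is a Hamiltonian perturbation of $L$. By (\ref{gf}), the jet of the off-shell germ depends submersively on the polynomial. The pairs depend on only $2m$ parameters, so the polynomials for which some jet lies in $Z$ form a null set.

Now $Z$ is a countable union of compact sets, and avoiding one of them over a compact set of pairs is an open condition. The claim follows from Baire's theorem. For $Z'$, argue in the same way with single points of $L$.
\end{proof}

\begin{thm}\label{main}
For every $m\ge6$, Berry's approximation holds on a generic closed Lagrangian submanifold of $\R^{2m}$.
\end{thm}

\begin{proof}
We check the hypothesis of Theorem \ref{criterion}, using Lemma \ref{transv} repeatedly.

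{\it Off-shell germs.} Germs of infinite Milnor number have infinite codimension \cite{Tou}, so generically they do not occur. By Lemma \ref{codim}(b), all off-shell germs are $2m$-general. Germs of corank $3$ whose reduced germ has zero $4$-jet have codimension $31$, so they do not occur for $m=8$. Theorem \ref{index}(a) applies.

{\it Tangent germs.} By Lemma \ref{codim}(a), every $C_a$ has finitely many complex singular points. So all tangent germs are tame.

Fix a vector $v_0\ne0$. Choose coordinates $(t,y)\in\R\times\R^{m-1}$ with $v_0=(1,0)$, and write a cubic form as
$$
C=c_0t^3+t^2\ell(y)+tQ(y)+C'(y).
$$
Its quadratic Taylor term at $v_0$ is $3c_0t^2+2t\ell(y)+Q(y)$. This is an arbitrary quadratic form, independent of $C'$. Let $K$ be its kernel. The direction of $v_0$ depends on $m-1$ parameters. Hence an invariant condition on $(C,v_0)$ that has codimension at least $2m$ for fixed $v_0$ does not occur on a generic $L$.

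Suppose first that $v_0\notin K$. The projection $(t,y)\mapsto y$ is injective on $K$. So, for fixed $(c_0,\ell,Q)$, the form $C|_K$ is a surjective affine function of $C'$. By Lemma \ref{codim}(b), the tangent germs of this kind are generically $(2m-1)$-general. For $m=8$, this excludes corank $3$ with zero cubic part, as $c(3,3)=16$. Theorem \ref{index}(a) applies again.

Suppose now that $v_0\in K$. This means that $c_0=0$ and $\ell=0$, which are $m$ conditions. Then $v_0$ is a singular point of $C$, and $\eta=0$. The restriction of $C$ to $\{t=1\}$ is
$$
g(y)=Q(y)+C'(y),
$$
with $Q$ and $C'$ arbitrary. So we may exclude any invariant condition of codimension at least $m$ on $g$. In particular, $g$ is $(m-1)$-general. Its Milnor number is finite, because the singular points of $C$ are isolated.

Two hypotheses of Theorem \ref{index}(b) remain, both for corank $2$. Split $y=(y',z)$, with $y'\in\ker Q$ and $Q=Q(z)$ nondegenerate. Let $z\cdot P(y')$ be the part of $C'$ that is linear in $z$. Eliminating $z$ gives
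$$
\tilde g(y')=C'(y',0)-\tfrac14\,Q^{-1}\big(P(y')\big)+O(|y'|^5),
$$
where $Q^{-1}$ is the dual quadratic form. For a given $y'\ne0$, the vector $P(y')$ is arbitrary and independent of $C'(\cdot,0)$. So the vanishing of the quartic term at $y'$ is one further condition. For $m=6$, a nonzero cube as cubic part has codimension $c(2,1)=5$, and $g$ is of type $E_6$ unless the quartic term vanishes on the kernel of this cube. For $m=8$, a zero cubic part has codimension $c(2,2)=7$. In both cases the failure of the hypothesis has codimension at least $m$.

Thus $s(g)<(m-3)/6$. By Lemma \ref{basic}(b), the tangent germ has index at most $1/2+s(g)<m/6$.
\end{proof}

\begin{cor}
Let $m\ge6$ and let $L$ be generic. Let $\psi$ be a Lagrangian state whose density converges uniformly, as $\hbar\to0$, to a density that is not identically zero. Let $A$ be the Airy function of the limit density. Then
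$$
\lim_{\hbar\to0}\hbar^{2m/3}\sup_{\R^{2m}}|\W_\psi|=\max_{T^*L}|A|\in(0,\infty),
$$
and $|\W_\psi|$ attains its maximum within $O(\hbar^{2/3})$ of $L$.
\end{cor}

\begin{proof}
The function $A$ is continuous and tends to $0$ at infinity. It is not identically zero, because the Fourier transform is injective on tempered distributions. For small $\hbar$, any given $(a,\eta)\in T^*L$ equals $(a(x),\hbar^{-2/3}\xi(x))$ for some $x$. Now use (\ref{formula}).
\end{proof}

\subsection{The Wigner function in five or fewer degrees of freedom}

\begin{thm}\label{small}
Let $1\le m\le5$, and let
$$
\gamma_1=\tfrac45,\quad\gamma_2=\tfrac{22}{15},\quad\gamma_3=\tfrac{21}{10},\quad\gamma_4=\tfrac{41}{15},\quad\gamma_5=\tfrac{67}{20}.
$$
Every Hamiltonian isotopy class contains a nonempty open set of submanifolds $L$ with the following property. There is a point $a\in L$ such that
$$
\liminf_{\hbar\to0}\ \hbar^{\gamma_m}\sup_{\R^{2m}}|\W_\psi|>0
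$$
for every Lagrangian state whose density at $a$ is bounded away from zero. Since $\gamma_m>2m/3$, Berry's approximation fails on these $L$.
\end{thm}

\begin{proof}
Give the first $m$ of the variables $t,x,y,z,u$ the weights $w$ listed below, and consider the cubic form $C_0$ and the quartic form $S_4$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
m&w&C_0&S_4\\ \hline
1&\frac15&0&t^4\\
2&\frac15,\frac13&x^3&t^3x\\
3&\frac15,\frac3{10},\frac25&ty^2+x^2y&t^3y+t^2x^2\\
4&\frac15,\frac13,\frac13,\frac25&tz^2+x^3+y^3&t^3z+t^2xy\\
5&\frac15,\frac3{10},\frac7{20},\frac25,\frac25&t(z^2+u^2)+x^2z+xy^2&t^3u+t^2xz+t^2y^2
\end{array}
$$
In each row, $\gamma_m=m-\sum w_i$. Let $E$ be the span of the cubic monomials of weight at least $1$. Then $C_0\in E$.

{\it Step 1: the open set.} Work with cubic forms modulo $E$ and modulo the products of a variable with a partial derivative of $C_0$. We claim that the partial derivatives of $S_4$ span the quotient. This is clear for $m=1$.

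For $m=2$, we have $tx^2\equiv0$. So $t^3$ and $t^2x$ span.

For $m=3$, we have $txy\equiv x^3\equiv0$ and $tx^2\equiv-2t^2y$. So $t^3$, $t^2x$ and $t^2y$ span.

For $m=4$, we have $tx^2\equiv ty^2\equiv t^2z\equiv txz\equiv tyz\equiv0$. So $t^3$, $t^2x$, $t^2y$ and $txy$ span.

For $m=5$, we have $t^2u\equiv txu\equiv tyu\equiv txy\equiv x^2y\equiv tyz\equiv0$, and also $tx^2\equiv-2t^2z$ and $x^3\equiv ty^2\equiv-2txz$. So $t^3$, $t^2x$, $t^2y$, $t^2z$ and $txz$ span.

In each case, the partial derivatives of $S_4$ are congruent to nonzero multiples of the spanning monomials. This proves the claim.

For $S=C_0+S_4$, the cubic form at $q$ is $C_q=C_0+\sum q_i\partial_iS_4$. By the claim, the map $(q,g)\mapsto C_q\circ g$ mod $E$, defined on $\R^m\times GL(m)$, is a submersion at its zero $(0,\mathrm{id})$. So it still has a zero after any small perturbation of $S$. The germ of $S$ can be inserted into any Lagrangian submanifold by a Hamiltonian isotopy: cut it off in a small ball, in coordinates where the original generating function has zero $2$-jet. We obtain an open set of $L$, each with a point $a$ such that $C_a\in E$ in suitable linear coordinates.

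{\it Step 2: the lower bound.} Centre these coordinates at $a$. The germ $f(\beta)=F(\beta,0,0)$, with $S^\pm=S$, is odd. Its Taylor series consists of $C_a$ and of monomials of degree at least $5$. As all $w_i\ge1/5$, all these terms have weight at least $1$. Write $\hbar^w\beta=(\hbar^{w_1}\beta_1,\dots,\hbar^{w_m}\beta_m)$. Then $\hbar^{-1}f(\hbar^w\beta)$ converges locally uniformly to a polynomial $f_0(\beta)$.

Choose $\varphi\in C_c^\infty(\R^m)$ with $\int e^{2if_0}\varphi\ne0$, and define $\Phi_\hbar$ by
$$
\int\Phi_\hbar(p)\,e^{-2ip\cdot\beta/\hbar}\,dp=\varphi(\hbar^{-w}\beta).
$$
This is a dilate of a fixed Schwartz function, at scales between $\hbar^{4/5}$ and $\hbar^{3/5}$, with constant $L^1$ norm. Let $\theta_\hbar(q)$ be the dilate, at scale $\hbar^{9/10}$, of a fixed smooth probability density of compact support. Then
$$
I=\int\W_\psi(p,q)\,\Phi_\hbar(p)\,\theta_\hbar(q)\,dp\,dq
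$$
is bounded by a constant times $\sup|\W_\psi|$.

Write $\psi=\psi_0+\psi_1$, where $\psi_0=\sigma e^{iS/\hbar}$ and $\psi_1$ is a sum of WKB states with supports away from $a$. A stationary point of (\ref{gf}) in all the variables $(\beta,p,q)$ corresponds to $a^+=a^-=(p,q)$. So the terms involving $\psi_1$ have none with $(p,q)$ near $a$. Each derivative of $\Phi_\hbar\theta_\hbar$ costs at most $\hbar^{-9/10}$, so integration by parts shows that these terms are $O(\hbar^\infty)$. The remaining term is
$$
\frac1{(\pi\hbar)^m}\int\theta_\hbar(q)\,\sigma(q+\beta)\overline{\sigma(q-\beta)}\,e^{2iF(\beta,0,q)/\hbar}\varphi(\hbar^{-w}\beta)\,d\beta\,dq .
$$
On its support, $F(\beta,0,q)-f(\beta)=O(|q||\beta|)=O(\hbar^{11/10})$. Therefore
$$
I=\pi^{-m}\hbar^{-\gamma_m}\Big(|\sigma(0;\hbar)|^2\int e^{2if_0}\varphi+o(1)\Big),
$$
which proves the theorem.
\end{proof}

\begin{rem}
For $m=1$ and $m=2$, the points used above are those of types $A_{4/2}$ and $E_{8/2}$ in \cite{DMR}. For $m=3,4,5$, the form $C_0$ defines a cubic curve, surface and threefold with a singular point of type $A_3$, $D_4$ and $D_5$, respectively. In all five cases the weights show that $C_0$ is unstable in the sense of geometric invariant theory \cite{MFK}. We have not proved upper bounds matching the exponents $\gamma_m$.
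\end{rem}

\subsection{Dynamical interpretation}

A Hamiltonian flow moves $L$ in a one-parameter family, and the tori of an integrable system form an $m$-parameter family. Such families meet singularities that a single generic $L$ avoids. With enough degrees of freedom, these do not affect the approximation.

\begin{thm}\label{families}
Let $m\ge13$, and let $\tau$ range over a compact manifold of dimension at most $m$, possibly with boundary. Let $L_\tau$ be a smooth family of closed Lagrangian submanifolds, and let $\Theta_\tau$ be a smooth family of symplectomorphisms of $\R^{2m}$. Then, for $\phi$ in a residual set of Hamiltonian diffeomorphisms, Berry's approximation holds on every $\Theta_\tau(\phi(L_\tau))$. It is uniform in $\tau$ if the amplitudes and remainders of the states are bounded uniformly in $\tau$.
\end{thm}

\begin{proof}
Compose $\phi$ with flows of Hamiltonians supported near a point. To first order, this changes the local generating function of $\Theta_\tau(\phi(L_\tau))$ by an arbitrary function. So the proof of Lemma \ref{transv} applies, with $\tau$ as an extra parameter and with $3m$ and $2m$ in place of $2m$ and $m$.

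As in the proof of Theorem \ref{main}, the off-shell germs and the tangent germs with $v_0\notin K$ are then $3m$-general. When $v_0\in K$, the germ $g$ is $(2m-1)$-general. By Theorem \ref{index}(c) and Lemma \ref{basic}(b), all off-shell and tangent germs have index less than $m/6$. The proof of Theorem \ref{criterion} now applies, with $\tau$ included among the parameters in Lemma \ref{basic}(a).
\end{proof}

If $L_\tau$ is constant and $\Theta_\tau$ is a given Hamiltonian flow, the theorem says that, for a generic initial submanifold, (\ref{formula}) holds throughout any bounded time interval. To leading order, the Wigner function is then determined by the cubic form and the density of the moving submanifold. If $\Theta_\tau$ is the identity and the $L_\tau$ are regular Liouville tori, it says that (\ref{formula}) holds on all these tori at once, after a generic canonical transformation of the system.

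\begin{rem}
The bound $m\ge13$ comes from using Theorem \ref{flag} alone, and we do not claim that it is optimal.
\end{rem}

\end{document}
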